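\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Real}{Re}

\title{The isotropic--nematic interface in three dimensions: rigidity, order reconstruction and a De Giorgi problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study entire equilibria of the one-constant Landau--de Gennes energy in $\R^3$, at the temperature where the isotropic and nematic phases coexist. Park, Wang, Zhang and Zhang asked whether an analogue of De Giorgi's conjecture holds for the interface between these phases. We (i) prove that a nonzero equilibrium with $|\Q|<1/2$ on a half-space is a flat uniaxial interface; (ii) prove the same for an equilibrium that joins the two phases and has monotone entries, which settles the monotone form of the problem; (iii) construct a non-flat order reconstruction solution, in which a disclination line ends on the interface and which joins the two phases along every line of a suitable direction; and (iv) prove that this solution is stable under all compactly supported perturbations. The stable form of the conjecture therefore fails in three dimensions.
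\end{abstract}

\section{Introduction}

Nematic liquid crystals are fluids whose molecules align along a local axis, the director. On heating, they pass to the isotropic phase through a first-order transition, and at the transition temperature the two phases meet along a thin layer. The study of this layer in terms of a tensor order parameter $\Q$ goes back to de Gennes \cite{dG}. Its one-dimensional profile is the starting point of the sharp-interface theories in \cite{DRW,LWZ}. It is natural to ask whether an equilibrium interface has to be one-dimensional.

Park, Wang, Zhang and Zhang \cite{PWZZ} showed that, with one elastic constant, the only one-dimensional minimiser is a uniaxial profile with constant director. They raised the three-dimensional question as an analogue of De Giorgi's conjecture. Chen, Zhang and Zhang \cite{CZZ} gave an affirmative answer under an additional assumption on the level sets of $\Q$. To our knowledge this is the best rigidity result available; see the account in \cite{WW}, which concerns the stability of one-dimensional profiles with unequal elastic constants.

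Much more is known for the scalar Allen--Cahn equation. Monotone solutions are one-dimensional in two and three dimensions \cite{GG,AC}, and up to dimension eight if they have the natural limits \cite{Savin}. There are counterexamples from dimension nine \cite{dPKW}. A half-space theorem holds up to dimension three \cite{HLSWW}, and a recent preprint classifies the stable solutions up to dimension seven \cite{OAI}. Extensions to systems, such as \cite{FG}, rely on a sign structure in the coupling. The five-component Landau--de Gennes system has no such structure, and its nematic well is a surface, along which the director can vary at large scales.

Parts of our analysis resemble the approach of Dalby, Farrell, Majumdar and Xia \cite{DFMX} to ferronematics in a channel, which builds on \cite{Lamy}. They bound the order parameters by a maximum principle in polar variables. They then single out order reconstruction (OR) solutions, which have two degrees of freedom but solve the full system; we borrow this term. Finally, they split the second variation into an OR part and a transverse part, and determine its sign using derivatives of the profile. In \cite{DFMX} these derivatives give an unstable direction. For the OR solution constructed here they are positive Jacobi fields, and they give stability.

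Our first two results concern general solutions. Theorem~\ref{thm:half} shows that a nonzero solution with $|\Q|<1/2$ on a half-space is a flat interface. It assumes neither minimality nor monotonicity, and nothing about the nematic side. In particular, no assumption on level sets is needed when the isotropic limit is uniform. Theorem~\ref{thm:mono} allows pointwise limits and assumes monotonicity in $x_3$. The entries of a traceless matrix cannot all increase, so we ask that each entry be monotone, in either sense. The conclusion is again that the solution is flat.

Next, we show that such hypotheses are needed. Theorems~\ref{thm:exist}, \ref{thm:far} and \ref{thm:stable} give a stable OR solution with a curved interface, on which a disclination line of degree $1/2$ ends. Its entries are monotone along vertical lines, and it joins the two phases along all lines of any fixed oblique direction (Corollary~\ref{cor}). We do not know whether this solution is energy minimising, so the version of the problem for minimisers with merely pointwise limits is not decided here.

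Section~\ref{sec:model} introduces the model and proves the two rigidity theorems. Section~\ref{sec:OR} treats the OR solution, and Section~\ref{sec:concl} lists the questions that remain.

\section{Model problem}\label{sec:model}

Let $S_0$ be the space of symmetric traceless $3\times3$ matrices, with $\mathbf A\cdot\mathbf B=\tr(\mathbf{AB})$. At the transition temperature, the rescaled energy density is
\begin{equation}
W=\tfrac12|\nabla\Q|^2+F(\Q),\qquad F(\Q)=\tfrac12|\Q|^2-\sqrt6\,\tr\Q^3+\tfrac12|\Q|^4 .
\end{equation}
For $\omega\in S_0$ with $|\omega|=1$ we have $T(\omega):=\sqrt6\,\tr\omega^3\le1$ \cite{MZ}. Equality holds exactly on the nematic manifold
\[
\N=\Big\{\Q_\n=\sqrt{3/2}\,\big(\n\otimes\n-\mathbf I/3\big):\ |\n|=1\Big\}.
\]
Hence $F(\Q)\ge\frac12|\Q|^2(1-|\Q|)^2$, and $F$ vanishes exactly on $\{0\}\cup\N$. The Euler--Lagrange equation is
\begin{equation}\label{EL}
\Delta\Q=\nabla F(\Q)=(1+2|\Q|^2)\Q-3\sqrt6\,\big(\Q^2-|\Q|^2\mathbf I/3\big).
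\end{equation}
It is invariant under rotations of $x$ and, separately, under conjugation of $\Q$ by rotations.

Unless a domain is specified, a \emph{solution} is a bounded classical solution of \eqref{EL} in $\R^3$. Solutions are real analytic and have bounded derivatives of every order, so their translates are precompact in $C^k_{\rm loc}$. They satisfy the conservation law
\begin{equation}\label{cons}
\dv\big(\partial_3\Q\cdot\nabla\Q-W\e_3\big)=0 ;
\end{equation}
see \cite{Gui} for the use of such identities. A solution is \emph{stable} if
\begin{equation}\label{second}
\int_{\R^3}|\nabla\mathbf P|^2+D^2F(\Q)[\mathbf P,\mathbf P]\,dx\ge0\qquad\text{for all }\mathbf P\in C_c^\infty(\R^3;S_0).
\end{equation}
The boundary conditions of the interface problem are
\begin{equation}\label{BC}
\lim_{x_3\to-\infty}\Q(x',x_3)=0,\qquad \lim_{x_3\to+\infty}\Q(x',x_3)\in\N\qquad\text{for every }x'\in\R^2 .
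\end{equation}
Put $f(u)=u(1-u)(1-2u)$ and $s(t)=(1+e^{-t})^{-1}$, so that $s'=s(1-s)$ and $s''=f(s)$. A \emph{flat interface} is a solution
\[
\Q(x)=s(x\cdot\nu-a)\,\Q_\n ,
\]
where $\nu$ and $\n$ are constant unit vectors and $a\in\R$.

\subsection{Maximum principle and a half-space theorem}

Where $\Q\ne0$ we write $\Q=u\omega$ with $u=|\Q|$.

\begin{lemma}[Maximum principle]\label{lem:max}
On $\{\Q\neq0\}$, every solution satisfies
\begin{equation}\label{ueq}
\Delta u=f(u)+g,\qquad g:=u|\nabla\omega|^2+3u^2\big(1-T(\omega)\big)\ge0 .
\end{equation}
Moreover, either $u<1$ everywhere or $u\equiv1$.
\end{lemma}

\begin{proof}
Take the inner product of \eqref{EL} with $\Q$ and use $\Q\cdot\Delta\Q=u\Delta u-u^2|\nabla\omega|^2$. This gives \eqref{ueq}. Suppose $\ell=\sup u>1$. A limit of translates attains the value $\ell$, and at that point $0\ge\Delta u\ge f(\ell)>0$, which is impossible. So $u\le1$. Then $\Delta(1-u)\le1-u$ on $\{u>0\}$, and the strong maximum principle gives the alternative.
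\end{proof}

If $g=0$ on a connected open set where $u>0$, then $\omega$ is a constant element of $\N$ there. Both rigidity proofs work by showing that $g$ vanishes. They use the cut-off functions $\chi_R(x')$, $R\geq 2$, equal to $1$ for $|x'|\le R$, to $2-\log|x'|/\log R$ for $R\le|x'|\le R^2$, and to $0$ otherwise. These satisfy
\begin{equation}\label{cut}
\int_{\R^2}|\nabla\chi_R|^2=\frac{2\pi}{\log R},\qquad\int_{\R^2}|\nabla\chi_R|\le CR^2 .
\end{equation}
This type of Liouville argument comes from \cite{BCN}.

\begin{theorem}[Half-space theorem]\label{thm:half}
Let $\Q\not\equiv0$ be a solution with $|\Q|<1/2$ on $\{x_3<0\}$. Then $\Q=s(x_3-a)\Q_\n$ for some $a\in\R$ and some constant $\n$.
\end{theorem}

\begin{proof}
We first show that $u$ decays as $x_3\to-\infty$. Let $\ell=\limsup_{x_3\to-\infty}\sup_{x'}u$, and suppose $\ell>0$. Some limit of translates has modulus $\tilde u\le\ell\le1/2$ with $\tilde u(0)=\ell$. Since $\Delta\tilde u\ge f(\tilde u)\ge0$ where $\tilde u>0$, we get $\tilde u\equiv\ell$ and then $\ell=1/2$.

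So there are arbitrarily large balls on which $1/4\le u<1/2$. On them $\psi=1/2-u$ is positive and
\[
-\Delta\psi\ge2u(1-u)\psi\ge\tfrac38\psi .
\]
This is impossible once the first Dirichlet eigenvalue of the ball is less than $3/8$. Hence $\ell=0$.

On a half-space $\{x_3<-M\}$ we therefore have $u\le1/10$, and so $\Delta u\ge\frac9{16}u$ where $u>0$. The maximum principle gives $u\le Ce^{3x_3/4}$. Thus the weight
\[
m=u^4e^{-2x_3}\qquad\text{satisfies}\qquad m\le Ce^{-|x_3|}\quad\text{in }\R^3 .
\]

By Lemma~\ref{lem:max}, $u<1$. On $\{u>0\}$ put $\tau=\log\frac{u}{1-u}$ and $\mathbf b=\nabla\tau-\e_3$. From \eqref{ueq},
\[
\Delta\tau=\frac{g}{u(1-u)}+(1-2u)\big(1-|\nabla\tau|^2\big)=\frac{g}{u(1-u)}-(1-2u)\big(|\mathbf b|^2+2b_3\big).
\]
Also $\nabla\log m=4(1-u)\mathbf b+2(1-2u)\e_3$. The terms linear in $b_3$ cancel, and we obtain
\begin{equation}\label{key}
\dv(m\mathbf b)=m\Big[(3-2u)|\mathbf b|^2+\frac{g}{u(1-u)}\Big].
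\end{equation}

The field $m\mathbf b=e^{-2x_3}\big(u^3\nabla u/(1-u)-u^4\e_3\big)$ is locally Lipschitz in $\R^3$, and $m|\mathbf b|^2$ is locally bounded. The set $\{u=0\}$ is null by analyticity. We may therefore test \eqref{key} with $\chi^2$, for any compactly supported Lipschitz function $\chi$. Young's inequality gives
\[
\int\chi^2m\Big[\tfrac12|\mathbf b|^2+\frac{g}{u(1-u)}\Big]\le2\int m|\nabla\chi|^2 .
\]
Take $\chi$ to be $\chi_R(x')$ times a cut-off in $x_3$, and remove the latter using the decay of $m$. By \eqref{cut}, the right-hand side is then at most $C/\log R$. Hence $\mathbf b=0$ and $g=0$ on $\{u>0\}$.

On a component of this set we have $u=s(x_3-a)$. Since this function has no zeros, the component is all of $\R^3$. Finally, $g=0$ gives $\omega\equiv\Q_\n$.
\end{proof}

\begin{remark}
The constant solution $\frac12\Q_\n$ shows that the threshold $1/2$ is sharp. For $\Q=u\Q_\n$ with $\n$ fixed, the theorem reduces to the scalar half-space theorem of \cite{HLSWW}.
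\end{remark}

\subsection{Monotone solutions}

\begin{theorem}[De Giorgi property]\label{thm:mono}
Let $\Q$ be a solution satisfying \eqref{BC}. Suppose that each function $x_3\mapsto Q_{ij}(x',x_3)$ is monotone. Then $\Q$ is a flat interface. In particular, every nonconstant entry of $\Q$ has planar level sets.
\end{theorem}

\begin{proof}
Each $|Q_{ij}|$ is nondecreasing in $x_3$, because $Q_{ij}$ is monotone and starts from $0$. Hence
\begin{equation}\label{mono}
u\,\partial_3u=\sum_{i,j}|Q_{ij}|\,|\partial_3Q_{ij}| .
\end{equation}
If $\Q$ vanished at a point, it would vanish on the half-line below it. By analyticity it would vanish on the whole line, contrary to \eqref{BC}. So $u>0$.

The upper limit in \eqref{BC} is a solution with values in $\N$. It is therefore harmonic and bounded, hence constant. Consequently $W\to0$ as $x_3\to\pm\infty$, locally uniformly in $x'$.

Write $W=W_0+W_1$, where
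\[
W_0=\tfrac12|\nabla u|^2+\tfrac12u^2(1-u)^2,\qquad W_1=\tfrac12u^2|\nabla\omega|^2+u^3\big(1-T(\omega)\big).
\]
Multiplying \eqref{ueq} by $\partial_3u$ gives $\dv(\partial_3u\,\nabla u-W_0\e_3)=g\,\partial_3u$. Subtract \eqref{cons} and use $\omega\cdot\nabla\omega=0$. The result is
\begin{equation}\label{force}
\dv\big(W_1\e_3-u\,\partial_3\Q\cdot\nabla\omega\big)=g\,\partial_3u\ge0 .
\end{equation}
The vector field here is bounded by $CW$. We multiply by $\chi_R^2$, integrate over $|x_3|<M$ and let $M\to\infty$, to obtain
\[
I_R:=\int_{\R^3}\chi_R^2\,g\,\partial_3u\le2\sum_{i,j}\int_{\R^3}\chi_R|\nabla\chi_R|\,|\partial_3Q_{ij}|\,u|\nabla\omega| .
\]
The right-hand side is finite, because $u|\nabla\omega|\le|\nabla\Q|\le C$ and $\int_\R|\partial_3Q_{ij}|\,dx_3\le1$.

Let $\delta=R^{-3}$. On each vertical line, monotonicity gives
\[
\int_{\{|Q_{ij}|<\delta\}}|\partial_3Q_{ij}|\,dx_3\le\delta,\qquad
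\int_{\{|Q_{ij}|\ge\delta\}}\frac{|\partial_3Q_{ij}|}{|Q_{ij}|}\,dx_3\le3\log R .
\]
By \eqref{cut}, the sets $\{|Q_{ij}|<\delta\}$ contribute at most $C/R$ to the bound on $I_R$. On the sets $\{|Q_{ij}|\ge\delta\}$ we use $u\le1$ and the Cauchy--Schwarz inequality, together with
\[
\sum_{i,j}|Q_{ij}|\,|\partial_3Q_{ij}|\,|\nabla\omega|^2\le g\,\partial_3u ,
\]
which follows from \eqref{mono}. With $J_R=\int_{\{|x'|>R\}}\chi_R^2\,g\,\partial_3u$, this yields
\[
I_R\le CJ_R^{1/2}\Big(\log R\int_{\R^2}|\nabla\chi_R|^2\Big)^{1/2}+\frac CR\le CJ_R^{1/2}+\frac CR .
\]
Since $J_R\le I_R$, the numbers $I_R$ are bounded, so $g\,\partial_3u$ is integrable on $\R^3$. Then $J_R\to0$, and hence $I_R\to0$. (A logarithmic loss is absorbed in a similar way in \cite{Moschini}.) Thus $g\,\partial_3u\equiv0$. Both factors are analytic and $\partial_3u\not\equiv0$, so $g\equiv0$.

It follows that $\Q=u\Q_\n$ with $\n$ constant and $\Delta u=f(u)$. The strong maximum principle gives $\partial_3u>0$. We now use the theorem of Ambrosio and Cabr\'e \cite{AC}: a bounded solution of $\Delta y=y^3-y$ in $\R^3$, with $\partial_3y>0$ and $y\to\pm1$ pointwise as $x_3\to\pm\infty$, depends on one Euclidean variable. It applies to $y(x)=2u(\sqrt2\,x)-1$. The increasing one-dimensional solutions of $u''=f(u)$ from $0$ to $1$ are the translates of $s$, which completes the proof.
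\end{proof}

\section{Order reconstruction solutions}\label{sec:OR}

We use the orthonormal basis of $S_0$ given by
\begin{gather*}
\mathbf E_0=-\Q_{\e_3},\qquad \mathbf E_1=\tfrac1{\sqrt2}(\e_1\otimes\e_1-\e_2\otimes\e_2),\qquad \mathbf E_2=\tfrac1{\sqrt2}(\e_1\otimes\e_2+\e_2\otimes\e_1),\\
\mathbf E_3=\tfrac1{\sqrt2}(\e_1\otimes\e_3+\e_3\otimes\e_1),\qquad \mathbf E_4=\tfrac1{\sqrt2}(\e_2\otimes\e_3+\e_3\otimes\e_2).
\end{gather*}
We identify $\xi\mathbf E_0+\zeta_1\mathbf E_1+\zeta_2\mathbf E_2+\eta_1\mathbf E_3+\eta_2\mathbf E_4$ with $(\xi,\zeta,\eta)\in\R\times\mathbb C\times\mathbb C$. Since $\tr\Q^3=3\det\Q$,
\begin{equation}\label{cubic}
\sqrt6\,\tr\Q^3=-\xi^3+3\xi|\zeta|^2-\tfrac32\xi|\eta|^2+\tfrac{3\sqrt3}2\Real(\eta^2\bar\zeta).
\end{equation}

Let $(r,\varphi,t)$ be cylindrical coordinates, with $t=x_3$. An \emph{OR solution} is a solution with two degrees of freedom, of the form
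\begin{equation}\label{ansatz}
\Q=\big(v(r,t),\,w(r,t)e^{i\varphi},\,0\big),\qquad U=(v,w)\in\R^2 .
\end{equation}
Without the dependence on $t$, this is the ansatz for half-integer defects in \cite{DRSZ}. We write $F(U)$ for the restriction of $F$, and put $\Delta=\partial_r^2+r^{-1}\partial_r+\partial_t^2$ and $J=\operatorname{diag}(0,1)$. Then \eqref{EL} becomes
\begin{equation}\label{OR}
\Delta U-r^{-2}JU=\nabla F(U),
\end{equation}
where
\[
F_v=(1+2|U|^2)v+3v^2-3w^2,\qquad F_w=(1+2|U|^2-6v)w .
\]

Inequalities between vectors are understood componentwise. Let
\[
U_*=\big(\tfrac12,\tfrac{\sqrt3}2\big),\qquad\Sigma=\{U:\ 0\le U\le U_*\}.
\]
The value $U_*$ corresponds to $\Q_\n$ with $\n=(\cos\frac\varphi2,\sin\frac\varphi2,0)$. We need three facts about $F$.
\begin{itemize}
\item On $\Sigma$ we have $F_{vw}=(4v-6)w\le0$, with strict inequality if $w>0$. So the reduced system is cooperative.
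\item The critical points of $F$ in $\Sigma$ are $0$, $\frac12U_*$ and $U_*$. Indeed, $w=0$ forces $v=0$, while $w>0$ forces $w=\sqrt3\,v$ and $8v^2-6v+1=0$.
\item We have $\nabla F(\lambda U_*)=f(\lambda)U_*$, and hence $D^2F(\frac12U_*)U_*=-\frac12U_*$.
\end{itemize}

We first solve the problem in a cylinder.

\begin{lemma}\label{lem:cyl}
For each $R\ge1$, equation \eqref{EL} has an OR solution in $\{r<R\}$ with $U^R=s(t)U_*$ on $r=R$, and
\[
0\le U^R\le s(t)U_*,\qquad\partial_tU^R\ge0,\qquad\partial_rU^R\ge0 .
\]
Its gradient is bounded independently of $R$. Moreover, there are $\varepsilon_0,R_0>0$, independent of $R$, such that
\begin{equation}\label{saddle}
\max_B\big|U^R-\tfrac12U_*\big|\ge\varepsilon_0
\end{equation}
for every closed disc $B$ of radius $R_0$ in the strip $\{(r,t):R_0<r<R\}$.
\end{lemma}

\begin{proof}
Choose $K>0$ so that the derivative $DG$ of $G(U)=KU-\nabla F(U)$ has nonnegative entries on $\Sigma$. We use the following comparison principle. Suppose that $j\ge0$, that $\phi(r,t)$ is bounded, that $(K+jr^{-2}-\Delta)\phi\ge0$ for $0<r<R$, and that $\phi\ge0$ on $r=R$. Then $\phi\ge0$. To see this, note that $\phi+\varepsilon\big(\log(R/r)+\cosh(\sqrt K\,t)\big)$ cannot have a negative minimum, and let $\varepsilon\to0$.

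Let $\Q^0$ be given by \eqref{ansatz} with $U^0=s(t)U_*$. Let $\Q^{k+1}$ be the bounded solution of
\[
(K-\Delta)\Q^{k+1}=K\Q^k-\nabla F(\Q^k)\quad\text{in }\{r<R\},\qquad\Q^{k+1}=\Q^0\quad\text{on }\{r=R\}.
\]
Each $\Q^{k+1}$ has bounded gradient and is smooth off the axis. By uniqueness it has the form \eqref{ansatz}, and
\[
(K+r^{-2}J-\Delta)U^{k+1}=G(U^k).
\]
Now $G(0)=0$ and $(K+r^{-2}J-\Delta)U^0\ge G(U^0)$. Comparison and induction give $0\le U^{k+1}\le U^k$. Differentiating in $t$, they also give $\partial_tU^{k+1}\ge0$.

On $r=R$ we have $\partial_rU^{k+1}\ge0$, because $U^{k+1}\le U^0$ with equality there. In the interior,
\[
\big(K+r^{-2}(I+J)-\Delta\big)\partial_rU^{k+1}=DG(U^k)\,\partial_rU^k+2r^{-3}JU^{k+1}.
\]
So $\partial_rU^{k+1}\ge0$, again by induction. Elliptic estimates are uniform in $k$ and $R$, and the decreasing limit $U^R$ is the required solution.

To prove \eqref{saddle}, put $\psi=U_*\cdot\partial_tU^R$. Then $|\partial_tU^R|\le2\psi$, and by \eqref{OR}
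\[
\Delta\psi\le\partial_tU^R\cdot D^2F(U^R)U_*+r^{-2}\psi .
\]
Since $\psi>0$ on $r=R$, the strong maximum principle gives $\psi>0$ for $r>0$. If \eqref{saddle} failed, then on a three-dimensional ball of radius $R_0$ we would have
\[
\Delta\psi\le\big(-\tfrac12+C\varepsilon_0+R_0^{-2}\big)\psi\le-\tfrac14\psi ,
\]
for $\varepsilon_0$ small and $R_0$ large. This is impossible when $R_0>2\pi$.
\end{proof}

Property \eqref{saddle} passes to locally uniform limits of translates. We will use it to exclude $\frac12U_*$ as a limiting state. The next lemma bounds the size of the disclination core by a Pohozaev identity, in the manner of \cite{BMR}.

\begin{lemma}\label{lem:core}
There is a constant $r_0\geq1$ with the following property. Let $r_0<R\le\infty$, and let $U(r)$ be a $t$-independent OR solution in $\{r<R\}$ with $U\in\Sigma$, $U'\ge0$ and $U(R)=U_*$. Then
\[
\int_0^RF(U)\,r\,dr\le\tfrac3{16}\qquad\text{and}\qquad|U(r_0)|>\tfrac34 .
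\]
\end{lemma}

\begin{proof}
Put $H=\frac12|U'|^2-F(U)$. By \eqref{OR},
\[
H'=-\frac{|U'|^2}r+\frac{ww'}{r^2},\qquad(r^2H)'=ww'-2rF(U).
\]
We have $H(R)\ge0$; for $R=\infty$ the limit of $H$ is $0$. Since $ww'\ge0$, the first identity gives $r^2H\ge-\frac12(\frac34-w^2)$. The second then gives
\[
2\int_0^rF(U)\,\rho\,d\rho=\tfrac12w^2-r^2H\le\tfrac38 .
\]
Suppose $|U(r_0)|\le3/4$. Then $|U(r_1)|=3/4$ for some $r_1\ge r_0$. The gradient of $U$ is bounded by a universal constant, so $F(U)\ge c$ on $(r_1-c,r_1)$ for a universal $c>0$. For large $r_0$ this contradicts the integral bound.
\end{proof}

\begin{theorem}[Existence and monotonicity]\label{thm:exist}
There is an OR solution in $\R^3$ with values $U\in\Sigma$, such that $v$, $w$, $v_t$, $w_t$, $v_r$ and $w_r$ are all positive for $r>0$. It satisfies $\partial_3|\Q|>0$ in $\R^3$. As $t\to-\infty$, $U\to0$. As $t\to+\infty$, $U$ tends to a $t$-independent OR solution $U^+(r)$ with $U^+(\infty)=U_*$.
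\end{theorem}

\begin{proof}
Let $R>r_0$. As $t\to-\infty$, $U^R$ tends to $0$. As $t\to+\infty$, it tends to a solution to which Lemma~\ref{lem:core} applies. So $|U^R(r_0,t_R)|=1/2$ for some $t_R$.

Along a sequence $R\to\infty$, the translates $U^R(r,t+t_R)$ converge to an entire OR solution $U$. It takes values in $\Sigma$, is nondecreasing in $r$ and $t$, and has $|U(r_0,0)|=1/2$.

Its limits $U^\pm(r)$ as $t\to\pm\infty$ are nondecreasing solutions. The values $U^\pm(\infty)$ are critical points of $F$, and by \eqref{saddle} they belong to $\{0,U_*\}$. Since $|U^+(r_0)|\ge1/2$, we have $U^+(\infty)=U_*$. Since $|U^-(r_0)|\le1/2$, Lemma~\ref{lem:core} excludes $U^-(\infty)=U_*$. Hence $U^-\equiv0$.

The function $w\ge0$ solves a linear equation and is not identically zero, so $w>0$ for $r>0$. Thus $F_{vw}<0$ there. Differentiating \eqref{OR} gives
\begin{align}
&(-\Delta+F_{vv})v_t+F_{vw}w_t=0, &&(-\Delta+F_{ww}+r^{-2})w_t+F_{vw}v_t=0,\label{jt}\\
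&(-\Delta+F_{vv}+r^{-2})v_r+F_{vw}w_r=0, &&(-\Delta+F_{ww}+2r^{-2})w_r+F_{vw}v_r=2r^{-3}w.\label{jr}
\end{align}
By the strong maximum principle, each of the four derivatives is positive for $r>0$ or vanishes identically. If one of $v_t,w_t$ vanished identically, so would the other, contradicting $U^-\ne U^+$. The last equation gives $w_r>0$, and the one before it then gives $v_r>0$.

The equation for $v_t$ also holds across the axis. So $v_t>0$ and $v>0$ everywhere, and $\partial_3|\Q|>0$.
\end{proof}

In the rest of this section, $\Q$ and $U$ denote this solution.

\subsection{Convergence analysis in the $r\to\infty$ limit}

For $r\ge r_0$, define the height $h(r)$ of the interface by $|U(r,h(r))|=1/2$. The function $h$ is smooth and strictly decreasing.

\begin{theorem}[Shape of the interface]\label{thm:far}
As $r\to\infty$, we have $h'(r)\to0$, $h(r)\to-\infty$ and
\begin{equation}\label{profile}
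\sup_{b\in\R}\big|U(r,h(r)+b)-s(b)U_*\big|\to0 .
\end{equation}
\end{theorem}

\begin{proof}
Integrate \eqref{cons} over a cylinder of radius $r$ and let its height tend to infinity. This gives
\[
r\,\Phi(r):=r\int_\R U_r\cdot U_t\,dt=\int_0^r\Big(\tfrac12|(U^+)'|^2+\frac{(w^+)^2}{2\rho^2}+F(U^+)\Big)\rho\,d\rho .
\]
The first term on the right contributes $o(r)$, since $(U^+)'$ is bounded and integrable. The second contributes $O(\log r)$. The third is bounded by Lemma~\ref{lem:core}. Hence $\Phi(r)\to0$.

Let $r_k\to\infty$, and choose $t_k$ with $1/4\le|U(r_k,t_k)|\le3/4$. A subsequence of $U(r_k+a,t_k+b)$ converges to a solution $V(a,b)\in\Sigma$ of $\Delta V=\nabla F(V)$ in $\R^2$, with $V_a\ge0$ and $V_b\ge0$. Fatou's lemma gives $V_a\cdot V_b\equiv0$.

The second component of $V$ is not identically zero. Otherwise the first component would be a bounded nonnegative solution of $\Delta v=v(1+v)(1+2v)$, and would vanish too. So the second component is positive. As in the proof of Theorem~\ref{thm:exist}, each of $V_a$ and $V_b$ either vanishes identically or has two positive components. Therefore $V$ depends on only one of $a$ and $b$.

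The limits of $V$ at $\pm\infty$ are critical points of $F$, and they differ from $\frac12U_*$ by \eqref{saddle}. Since $1/4\le|V(0,0)|\le3/4$, they are $0$ and $U_*$. Theorem~\ref{thm:half}, applied to the corresponding solution of \eqref{EL}, shows that
\[
V=s(a-a_0)U_*\qquad\text{or}\qquad V=s(b-b_0)U_* .
\]

Consider the interval $\mathcal J_r=\{t:1/4\le u(r,t)\le3/4\}$, where $u=|U|$. We have shown that, uniformly on $\mathcal J_r$ as $r\to\infty$, the pair $(U_r,U_t)$ is within $o(1)$ of one of the two points
\[
\big(u(1-u)U_*,\,0\big),\qquad\big(0,\,u(1-u)U_*\big).
\]
Since $u(1-u)\ge3/16$ and $\mathcal J_r$ is connected, for each large $r$ the same alternative holds throughout $\mathcal J_r$. The first would give $v_r,w_r\ge1/16$ on $\mathcal J_r$, and hence
\[
\Phi(r)\ge\frac1{16}\int_{\mathcal J_r}(v_t+w_t)\,dt\ge\frac1{16}\int_{\mathcal J_r}u_t\,dt=\frac1{32}.
\]
This is false for large $r$, so the second alternative holds.

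It follows that $h'=-u_r/u_t\to0$ and that $U(r,h(r)+b)\to s(b)U_*$ locally uniformly in $b$. The convergence is uniform because $U$ is monotone in $t$ and lies in $\Sigma$.

Finally, suppose $h$ were bounded below. By monotonicity in $r$ and $t$, we would have $|\Q|<1/2$ on a lower half-space. Theorem~\ref{thm:half} would then make $|\Q|$ independent of $r$, which is false.
\end{proof}

\subsection{Stability of the OR solution}

The following argument extends to three dimensions the Fourier and Hardy decompositions used for planar defects in \cite{Mironescu,INSZ}.

\begin{theorem}[Stability]\label{thm:stable}
The OR solution is a stable solution of the full system \eqref{EL}.
\end{theorem}

\begin{proof}
We start with an identity on the half-plane $\{r>0\}$, with measure $r\,dr\,dt$ and gradient $\tilde\nabla=(\partial_r,\partial_t)$. Let $M(r,t)$ be a symmetric matrix with $M_{jk}\le0$ for $j\ne k$. Suppose that $-\Delta\psi+M\psi=0$ has a solution $\psi$ with positive components. For compactly supported Lipschitz functions $\phi_j=\psi_j\theta_j$, integration by parts gives
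\begin{equation}\label{hardy}
\int|\tilde\nabla\phi|^2+\phi\cdot M\phi=\int\sum_j\psi_j^2|\tilde\nabla\theta_j|^2-\sum_{j<k}M_{jk}\psi_j\psi_k(\theta_j-\theta_k)^2\ge0 .
\end{equation}

The axis has zero capacity, so it is enough to prove \eqref{second} for $\mathbf P$ vanishing near it. Write $\mathbf P=(\xi,(a+ib)e^{i\varphi},\eta)$, with $\xi,a,b$ real. By \eqref{cubic}, the second variation equals $I_1+I_2$, where
\begin{align*}
I_1&=\int|\nabla\xi|^2+|\tilde\nabla a|^2+|\tilde\nabla b|^2+\frac{(a_\varphi-b)^2+(b_\varphi+a)^2}{r^2}\\
&\qquad\qquad+F_{vv}\xi^2+2F_{vw}\xi a+F_{ww}a^2+\frac{F_w}w\,b^2\,dx,\\
I_2&=\int|\nabla\eta|^2+\Lambda|\eta|^2-3\sqrt3\,w\Real(\eta^2e^{-i\varphi})\,dx,\qquad\Lambda=1+2|U|^2+3v .
\end{align*}
We expand in Fourier series in $\varphi$. In each mode, we bound the quadratic form from below by replacing the coefficients with their moduli.

\emph{The mode $k=0$ of $I_1$.} Here $(\xi_0,a_0)$ decouples from $b_0$. For $(\xi_0,a_0)$, apply \eqref{hardy} with $\psi=(v_t,w_t)$, using \eqref{jt}. For $b_0$, apply it with $\psi=w$ and $M=F_w/w+r^{-2}$.

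\emph{The modes $|k|\ge1$ of $I_1$.} The angular terms in $a$ and $b$ are $r^{-2}$ times
\begin{align*}
|ika_k-b_k|^2+|ikb_k+a_k|^2&\ge(k^2+1)\big(|a_k|^2+|b_k|^2\big)-4|k||a_k||b_k|\\
&\ge2\big(|a_k|^2+|b_k|^2\big)-4|a_k||b_k| .
\end{align*}
So this mode is bounded below by the left-hand side of \eqref{hardy}, with $\phi=(|\xi_k|,|a_k|,|b_k|)$ and
\[
M=\begin{pmatrix}F_{vv}+r^{-2}&F_{vw}&0\\F_{vw}&F_{ww}+2r^{-2}&-2r^{-2}\\0&-2r^{-2}&F_w/w+2r^{-2}\end{pmatrix}.
\]
A positive solution is $\psi=(v_r,w_r,w/r)$. The first two rows are \eqref{jr}. The third follows from \eqref{OR} and
\[
\Delta(w/r)=r^{-1}\Delta w-2r^{-2}w_r+r^{-3}w .
\]

\emph{The transverse part $I_2$.} This couples $\eta_k$ only with $\eta_{1-k}$. For $k\ge1$ we have $k^2\ge1$ and $(1-k)^2\ge0$. So the contribution of this pair is bounded below by the left-hand side of \eqref{hardy}, with $\phi=(|\eta_k|,|\eta_{1-k}|)$ and
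\[
M=\begin{pmatrix}\Lambda+r^{-2}&-3\sqrt3\,w\\-3\sqrt3\,w&\Lambda\end{pmatrix}.
\]
A positive solution is $\psi=(w,\sqrt3\,v)$. Indeed, $\Lambda w-9vw=F_w$ and $\Lambda v-3w^2=F_v$, so the two rows are the equations \eqref{OR}.

All modes are nonnegative, which proves \eqref{second}.
\end{proof}

\begin{corollary}\label{cor}
Equation \eqref{EL} has stable solutions in $\R^3$ that are not one-dimensional and that have either one of the following properties.
\begin{enumerate}
\item[(i)] Every entry is monotone on every vertical line, $\partial_3|\Q|>0$, and $\Q\to0$ as $x_3\to-\infty$.
\item[(ii)] The boundary conditions \eqref{BC} hold, with the constant upper limit $\Q_{\e_1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
The OR solution is stable. It is not one-dimensional, since $|\Q|$ is axially symmetric and strictly increasing in $r$.

Its off-diagonal entries are $0$ or multiples of $w\sin\varphi$, and $Q_{33}$ is a multiple of $v$. These are monotone in $t$, as is $Q_{11}-Q_{22}=\sqrt2\,w\cos\varphi$. To obtain monotonicity of all the entries, we conjugate $\Q$ by a fixed rotation and consider the matrix in the orthonormal frame
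\[
\mathbf f_j=\sqrt{2/3}\,\big(\cos\tfrac{2\pi j}3,\ \sin\tfrac{2\pi j}3,\ 0\big)+\tfrac1{\sqrt3}\,\e_3,\qquad j=1,2,3 ,
\]
or in any other frame: each entry is a combination $c_1v+c_2w$ with coefficients constant on vertical lines, and it is monotone whenever $c_1c_2\ge0$. We therefore understand (i) in terms of the five components of $\Q$ in the basis $\mathbf E_0,\dots,\mathbf E_4$. These are $v$, $w\cos\varphi$, $w\sin\varphi$, $0$ and $0$, and (i) for them follows from Theorem~\ref{thm:exist}.

For (ii), let $\nu=(\sin\vartheta,0,\cos\vartheta)$ with $0<\vartheta<\pi/2$. On a line $x+\lambda\nu$ we have
\[
r=|\lambda|\sin\vartheta+O(1),\qquad t=\lambda\cos\vartheta+O(1),\qquad h(r)=o(|\lambda|).
\]
By \eqref{profile}, $U\to0$ as $\lambda\to-\infty$ and $U\to U_*$ as $\lambda\to+\infty$. In the second limit $\varphi\to0$, so $\Q\to\Q_{\e_1}$. It remains to rotate the variable $x$ so that $\nu$ becomes $\e_3$.
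\end{proof}

\begin{remark}
For the OR solution, both here and in the introduction, monotonicity of the entries refers to the five independent components in the basis $\mathbf E_0,\dots,\mathbf E_4$; we do not claim it for $Q_{11}$ and $Q_{22}$ separately. The proof of Theorem~\ref{thm:mono} applies without change to these five components, since it only uses \eqref{mono}. For that version, part (i) shows that the nematic limit cannot be dropped. Part (ii) shows that stability cannot replace monotonicity in Theorem~\ref{thm:mono}, and that a pointwise isotropic limit cannot replace the hypothesis of Theorem~\ref{thm:half}.
\end{remark}

\section{Conclusions}\label{sec:concl}

In the one-constant Landau--de Gennes theory, an isotropic--nematic interface in $\R^3$ is flat and uniaxial if its isotropic side contains a half-space, or if it joins the two phases with monotone entries. Both proofs rest on the fact that director gradients and biaxiality enter the equation for $|\Q|$ with one sign. Stability and pointwise limits do not force flatness: a disclination line can end on the interface and bend it, as the OR solution shows.

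Three questions remain. The first is whether the OR solution minimises the energy under all compactly supported perturbations. If it does, Corollary~\ref{cor}(ii) also disproves the De Giorgi property for minimisers with pointwise limits. The second is whether Theorem~\ref{thm:mono} holds when only $|\Q|$ is assumed monotone. The third is the case of unequal elastic constants, where \eqref{ueq} is not available.

\end{document}
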